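\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Zigzag constructions for genus embeddings of complete graphs minus a matching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pth}{\rightsquigarrow}

\begin{document}

\maketitle

\begin{abstract}
For $n \equiv 0 \pmod 6$, Sun determined the genus of every graph obtained from $K_n$ by deleting a matching, together with a range of surface crossing numbers of $K_n$. We give elementary proofs of both theorems for all such $n$. In place of orientable cascades, we use three layers of vertices and the zigzag sequence $0,1,-1,2,-2,\dotsc$. For $n\ge 18$, Sun also obtained these embeddings by attaching handles to a single embedding of the octahedral graph. We recover that refinement except when $24$ divides $n$.
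\end{abstract}

\section{Introduction}

Write $K(n,t)$ for the complete graph $K_n$ minus a matching of size $t$, so that $O_n = K(n,n/2)$ is the octahedral graph. The orientable genus of $K_n$ is given by the Map Color Theorem \cite{Ringel}, and that of $O_n$ by Jungerman and Ringel \cite{JR} and Sun \cite{Sun-Index2}. Both agree with the lower bound from Euler's formula. Mohar and Thomassen \cite{MT} asked whether every sufficiently dense graph with a suitable number of edges triangulates an orientable surface, and the graphs $K(n,t)$ are a natural first test. Sun \cite{Sun-Matching} proved the following two results.

\begin{theorem}\label{thm-genus}
If $n \equiv 0 \pmod 6$ and $0 \le t \le n/2$, then
$$\gamma(K(n,t)) = \left\lceil \frac{(n-3)(n-4)-2t}{12}\right\rceil.$$
\end{theorem}

\begin{theorem}\label{thm-crossing}
Let $n \equiv 0 \pmod 6$ and $1 \le g \le \lceil n/12\rceil$. In the orientable surface of genus $\gamma(K_n)-g$, the crossing number of $K_n$ is $6g$ if $n \equiv 0 \pmod{12}$, and $6g-3$ if $n \equiv 6 \pmod{12}$.
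\end{theorem}

The proof in \cite{Sun-Matching}, the only one we know of, uses four infinite families of orientable cascades, three more current graphs for $n=18,24,30$, and two handle operations. The proof below needs no theory of current graphs, no nonorientable surfaces, and no figures. For $n \not\equiv 0 \pmod{24}$, we close off one zigzag pattern with a few triangles and flip some edges. For $n \equiv 0 \pmod{24}$, we glue three zigzag surfaces along blocks of twelve vertices, and each block independently contains or omits six edges. Every rotation is checked in the text. As in \cite{Sun-Matching}, the orders $6$ and $12$ are treated separately. The only outside facts we use about particular graphs are that $\gamma(K_6)=1$ and $\gamma(K_{12})=6$ \cite{Ringel}, and that $K_6$ has planar crossing number $3$ \cite{HH}.

Sun's construction shows more: for all $n \ge 18$ divisible by $6$, some triangular embedding of $O_n$ can be turned into a genus embedding of $K_n$ by attaching handles and flipping edges. Here our method falls short in one residue class. When $24$ divides $n$, we build the embedding of each $K(n,t)$ directly, and we do not show that these arise from one another by attaching handles. In the other classes we do obtain the refinement.

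\begin{theorem}\label{thm-handles}
If $n \equiv 0 \pmod 6$, $n \ge 18$ and $n \not\equiv 0 \pmod{24}$, then $O_n$ has an orientable triangular embedding that can be augmented with $\lceil n/12\rceil$ handles to a genus embedding of $K_n$.
\end{theorem}

Several ideas are borrowed. Joining two faces with threefold symmetry by a handle, and flipping the duplicated edges into missing ones, is Sun's idea \cite{Sun-Index2, Sun-Matching}. The zigzag is Walecki's Hamiltonian path. As a graceful labeling it underlies the ladders of Ringel and Youngs \cite{Ringel, GRS}, and the faces in Section \ref{sec-zigzag} could be derived from such a ladder. The three layers come from Bose's triple systems \cite{Bose}, which Grannell, Griggs and \v{S}ir\'a\v{n} \cite{GGS} used to embed complete graphs. The surfaces in Section \ref{sec-0} are related to Hamilton cycle embeddings \cite{ES} and to Bouchet's vertex doubling \cite{Bouchet}. An automorphism of order $3$ of $\Z_2^2$ already appears in the embeddings of $K_{12s}$ by Terry, Welch and Youngs \cite{TWY}.

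Theorems \ref{thm-genus} and \ref{thm-crossing} are the union of Corollaries \ref{cor-6}, \ref{cor-12} and \ref{cor-0}. Theorem \ref{thm-handles} follows from Theorems \ref{thm-6} and \ref{thm-12}.

\section{Background}

All surfaces are orientable. We refer to \cite{GT, MT} for the basic notions.

By Euler's formula, a simple graph with $n \ge 3$ vertices embedded in the surface of genus $g$ has at most $3n-6+6g$ edges, and a triangular embedding attains this bound. Hence the right-hand side of Theorem \ref{thm-genus} is a lower bound, and a triangular embedding of $K(n,t)$ has genus $((n-3)(n-4)-2t)/12$.

In a triangular embedding, the two faces at an edge $e$ form the \emph{quadrilateral} of $e$. To \emph{flip} $e$ is to replace it with the other diagonal. Call a triangular embedding of $K(n,t)$ \emph{tight} if each missing edge is the other diagonal of some quadrilateral, and these $t$ quadrilaterals can be chosen to have no faces in common.

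\begin{proposition}\label{prop-reduce}
Let $n \equiv 0 \pmod 6$. Suppose that $K(n,t)$ has a tight embedding for every $t \equiv n/2 \pmod 6$ with $0 \le t \le n/2$. If $n \equiv 6 \pmod{12}$, suppose also that $K_n$ embeds in the surface of genus $\gamma(K(n,3))+1$. Then Theorems \ref{thm-genus} and \ref{thm-crossing} hold for $n$.
\end{proposition}

\begin{proof}
Enlarging the missing matching by at most five edges does not change the ceiling in Theorem \ref{thm-genus} if we start from a triangular embedding. This covers every $t$, except $t \le 2$ when $n \equiv 6 \pmod{12}$. There the ceiling equals $\gamma(K(n,3))+1$, and we use the embedding of $K_n$.

The surface in Theorem \ref{thm-crossing} is the one triangulated by $K(n,t)$, where $t=6g$ or $6g-3$. Tightness gives a drawing of $K_n$ in it with $t$ crossings. Conversely, as Kainen \cite{Kainen} observed, removing an edge at each crossing of a drawing leaves an embedded graph, so by Euler's bound there are at least $t$ crossings.
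\end{proof}

\subsection{Rotation systems}

We specify embeddings by listing oriented triangles. The triangle $[u,v,w]$ has the \emph{corner} $v \to w$ at $u$, and likewise $w \to u$ at $v$ and $u \to v$ at $w$. Suppose that at every vertex of a connected graph the corners form one cycle that visits each neighbor once. Then these cycles are a rotation system whose faces are the given triangles. The same holds with parallel edges, provided the copies are told apart. We write $\pth$ for a path of corners.

In an embedding of a simple graph, a \emph{route} is a sequence $e_0,\dotsc,e_r$ of vertex pairs, $r \ge 0$, in which $e_r$ is a missing edge and, for $j<r$, $e_j$ is an edge whose quadrilateral has other diagonal $e_{j+1}$.

\begin{lemma}\label{lem-handle}
Let $[u_0,u_1,u_2]$ and $[v_2,v_1,v_0]$ be disjoint faces of a triangular embedding of a simple graph $G$, and fix $\delta = \pm 1$. Suppose the six pairs $u_iv_i$, $u_iv_{i+\delta}$ $(i \in \Z_3)$ start routes with distinct ends. Suppose also that the quadrilaterals along these routes share no faces and avoid the two given faces. Then one handle and some flips add the six ends to $G$. The embedding stays triangular, and all other faces are unchanged.
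\end{lemma}

\begin{proof}
Renumber the $v_i$ cyclically so that $\delta=1$. Replace the two faces by a tube made of the triangles $[u_i,u_{i+1},v_{i+1}]$ and $[v_{i+1},v_i,u_i]$. This adds a copy of each of the six pairs. Along each route, flip the old copies of $e_0,\dotsc,e_{r-1}$.
\end{proof}

\subsection{Zigzags}\label{sec-zigzag}

Throughout, $n=6k$, and $p_0,p_1,p_2,\dotsc$ is the sequence $0,1,-1,2,-2,\dotsc$. Put
$$d_j = p_j-p_{j-1} = (-1)^{j+1}j, \qquad q_j = k+p_j.$$
For $0 \le j < k$, the $p_j$ are all the residues modulo $k$, so the $p_j$ and $q_j$ together are all the residues modulo $2k$.

In this subsection and in Sections \ref{sec-6} and \ref{sec-12}, the vertices are $x_i$, where $x \in \Z_{2k}$ and $i \in \Z_3$. Every triangle or flip that we mention stands also for its images under $i \mapsto i+1$, and $y$ always ranges over the even elements of $\Z_{2k}$. At a vertex $x_i$, we abbreviate the other vertices as
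$$a^+ = (x+a)_{i+1}, \qquad a^- = (x-a)_{i-1}, \qquad a = (x+a)_i.$$
Define the triangles
$$D(z;a,b) = [z_0,(z+b)_1,(z+a)_1], \qquad U(z;a,b) = [(z-b)_0,z_1,(z-a)_0].$$
The \emph{step} $(a,b)$ of type $D$ consists of the triangles $D(z;a,b)$ for all $z \in \Z_{2k}$, and similarly for type $U$. At every vertex, it gives the corners
$$\begin{array}{llll}
D: & b^+ \to a^+, & a^- \to b-a, & a-b \to b^-,\\
U: & b^+ \to b-a, & a^- \to b^-, & a-b \to a^+.
\end{array}$$

For $2 \le j \le k-1$, \emph{rung} $j$ consists of the steps $(p_{j-1},p_j)$ and $(q_j,q_{j-1})$. According to the types of these two steps, in that order, its corners are
\begin{equation}\label{eq-rung}
\begin{array}{lllll}
DU: & p_{j-1}^- \to d_j \to q_j^+, & q_{j-1}^+ \to -d_j \to p_j^-, & p_j^+ \to p_{j-1}^+, & q_j^- \to q_{j-1}^-,\\[3pt]
UD: & p_{j-1}^- \to p_j^-, & q_{j-1}^+ \to q_j^+, & p_j^+ \to d_j \to q_{j-1}^-, & q_j^- \to -d_j \to p_{j-1}^+,\\[3pt]
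DD: & p_{j-1}^- \to d_j \to q_{j-1}^-, & q_{j-1}^+ \to q_j^+, & p_j^+ \to p_{j-1}^+, & q_j^- \to -d_j \to p_j^-.
\end{array}
\end{equation}
Thus two strands run towards larger $j$ and two towards smaller $j$. A rung of type $DU$ exchanges $p$ and $q$ on the first pair, and a rung of type $UD$ exchanges them on the second.

Besides the rungs, our first two constructions share the triangles
\begin{equation}\label{eq-common}
[y_2,y_1,y_0], \quad [(y+1)_0,(y+1)_1,(y+1)_2], \quad [y_0,(y+1)_1,y_2], \quad D(y+1;0,1).
\end{equation}
The edge $(y+1)_1y_2$ already lies in rung $2$. The third triangle uses a second copy of it, called an \emph{extra} edge. Each vertex meets one extra edge, which we denote by $*$ in its rotation. The corners of (\ref{eq-common}) are
\begin{equation}\label{eq-corners}
\begin{array}{lll}
\text{at even vertices:} & 1^+ \to 0^- \to 0^+ \to *, & -1 \to 1^-,\\[2pt]
\text{at odd vertices:} & 1^+ \to 0^+ \to 0^- \to 1, & * \to 1^-.
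\end{array}
\end{equation}
The first two triangles in (\ref{eq-common}) will carry the handles.

\section{The constructions}

\subsection{$n \equiv 6 \pmod{12}$}\label{sec-6}

\begin{theorem}\label{thm-6}
For $s \ge 1$ and $n=12s+6$, there is a triangular embedding of $O_n$ that can be augmented with $s+1$ handles to an embedding of $K_n$. For $0 \le j \le s$, the embedding after $j$ handles is a tight embedding of $K(n,n/2-6j)$.
\end{theorem}

\begin{proof}
Here $k=2s+1$. Give every rung type $DU$ if $s$ is even, and type $UD$ if $s$ is odd. Add the step $(p_{k-1},q_{k-1})$, of type $D$ or $U$ respectively. In either case its corners lead from $q_{k-1}^+$ to $p_{k-1}^+$ and from $p_{k-1}^-$ to $q_{k-1}^-$, and one of these two paths passes through $k$. The number of rungs is odd, so by (\ref{eq-rung}) all the corners of the steps form two paths,
$$1^- \pth 1^+ \qquad\text{and}\qquad (k+1)^+ \pth (k+1)^-.$$
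Now add (\ref{eq-common}) and the triangles
$$[(y+1)_2,(y+1+k)_1,y_0], \qquad U(y+k;k+1,k),$$
of which the first uses the extra edge. With (\ref{eq-corners}), we get one cycle at each vertex:
$$\begin{array}{ll}
\text{even:} & 1^+ \to 0^- \to 0^+ \to * \to (k+1)^+ \pth (k+1)^- \to k^+ \to -1 \to 1^- \pth 1^+,\\[2pt]
\text{odd:} & 1^+ \to 0^+ \to 0^- \to 1 \to (k+1)^+ \pth (k+1)^- \to k^- \to * \to 1^- \pth 1^+.
\end{array}$$
So we have a triangular embedding. Its graph is $K_n$ with the extra edges added, and with the edges $y_i(y+1)_i$ and the edges $w_i(w+k)_{i+1}$, $w$ odd, removed.

Two rounds of flips trade the extra edges for the second missing family. Flipping the extra edge $y_0(y+1)_2$ creates a second copy of $x_1(x+2s)_1$, where $x=y+1+k$ is even. The old copy lies in rung $k-1$, whose steps are $(s,-s)$ and $(k-s,k+s)$. Flip it. The new edge is $(x+s+k)_2(x+s)_0$ if the type is $DU$, and $(x+s)_2(x+s+k)_0$ if it is $UD$. By our choice of type, the end with subscript $2$ is odd. We now have a triangular embedding of $O_n$ whose missing edges form the triples
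$$M_y = \{y_i(y+1)_i : i \in \Z_3\}.$$

Consider the edge $(y+1)_0y_1$. If $s$ is even, its faces are $D(y+1;1,-1)$ and $D(y+1;-1,2)$. If $s$ is odd, they are $U(y;1,-1)$ and $U(y;-1,2)$. These faces survived the flips; for $s=1$, note that the faces $U(z;1,-1)$ which were destroyed have $z$ odd. The other diagonal therefore lies in $M_{y+\varepsilon}$, where $\varepsilon=2$ or $-2$ respectively. The quadrilaterals of the edges $(y+1)_iy_{i+1}$ share no faces, so the embedding is tight.

Apply Lemma \ref{lem-handle} with $u_i=(y+1)_i$, $v_i=y_i$ and $\delta=1$. It adds $M_y$ directly and $M_{y+\varepsilon}$ by flips. Do this for $y=0,2\varepsilon,\dotsc,(2s-2)\varepsilon$ in turn. A quadrilateral is destroyed only when its missing diagonal is added, so each embedding is tight. Only $M_{2s\varepsilon}$ remains, and one more tube, at $y=2s\varepsilon$, carries these three edges.
\end{proof}

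\begin{corollary}\label{cor-6}
Theorems \ref{thm-genus} and \ref{thm-crossing} hold for $n \equiv 6 \pmod{12}$.
\end{corollary}

\begin{proof}
For $n \ge 18$, use Proposition \ref{prop-reduce}. For $n=6$, the octahedron is planar, $\gamma(K_6)=1$, and $K_6$ has planar crossing number $3$.
\end{proof}

\subsection{$n \equiv 12 \pmod{24}$}\label{sec-12}

We use the same pattern with a different far end. At first each vertex has two cycles of corners, and the extra edges serve to merge them.

\begin{theorem}\label{thm-12}
For odd $s \ge 3$ and $n=12s$, there is a triangular embedding of $O_n$ that can be augmented with $s$ handles to a triangular embedding of $K_n$. For $0 \le j \le s$, the embedding after $j$ handles is a tight embedding of $K(n,n/2-6j)$.
\end{theorem}

\begin{proof}
Here $k=2s$, $p_{k-1}=s$ and $q_{k-1}=-s$. Give rungs $3$ and $5$ type $DD$, rung $4$ type $UD$, and all other rungs type $DU$. There is an even number of rungs beyond rung $5$, so by (\ref{eq-rung}) the corners form the four paths
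$$\begin{array}{l}
(k+1)^+ \to 2 \to p_2^- \to 3 \to q_2^- \to (k+1)^-,\\[3pt]
1^- \to -2 \to q_2^+ \to q_3^+ \to q_4^+ \to q_5^+ \pth (-s)^+,\\[3pt]
(-s)^- \pth q_5^- \to -5 \to p_5^- \pth s^-,\\[3pt]
s^+ \pth p_5^+ \to p_4^+ \to -4 \to q_3^- \to -3 \to p_3^- \to p_4^- \to 5 \to q_4^- \to 4 \to p_3^+ \to p_2^+ \to 1^+.
\end{array}$$
Add (\ref{eq-common}) and, for $y$ even and $w$ odd, the triangles
$$[(y+k)_0,y_2,(y+1)_1], \quad D(w;k+1,k), \quad [w_0,(w+k)_2,(w+s)_1], \quad [y_0,(y-s)_1,(y+k)_2],$$
of which the first uses the extra edge. The corners now form the cycles
$$\begin{array}{ll}
\text{even:} & 1^+ \to 0^- \to 0^+ \to * \to k^+ \to (-s)^- \pth s^- \to s^+ \pth 1^+,\\[2pt]
& (k+1)^+ \pth (k+1)^- \to -1 \to 1^- \pth (-s)^+ \to k^- \to (k+1)^+;\\[5pt]
\text{odd:} & 1^+ \to 0^+ \to 0^- \to 1 \to k^- \to s^+ \pth 1^+,\\[2pt]
& * \to 1^- \pth (-s)^+ \to (-s)^- \pth s^- \to k^+ \to (k+1)^+ \pth (k+1)^- \to *.
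\end{array}$$
The edge parallel to $*$ is $p_2^-$ at an even vertex and $p_2^+$ at an odd vertex. In both cases it lies in the cycle that does not contain $*$. For each such pair of parallel edges, glue the four incident triangles in the other orientable way: exchange the two triangles that run from the even end to the odd end. This swaps the successors of the two copies at both ends, and so merges the two cycles at every vertex. We obtain a triangular embedding of $K_n$ with the extra edges added, and with the edges $y_i(y+1)_i$ and $x_i(x+k)_i$ removed.

One copy of $(y+1)_0y_1$ now lies between $D(y+1;1,-1)$ and $[(y+k)_2,y_1,(y+1)_0]$. Flipping it creates a second copy of $(y+2)_1(y+k)_2$. The old copy lies between $D(y+2;k+3,k-2)$ and $D(y+2;k-2,k+2)$, and flipping it gives $(y+k+4)_2(y+k+5)_2$. The result is a triangular embedding of $O_n$ whose missing edges form the triples
$$M_x = \{x_i(x+k)_i : i \in \Z_3\}, \qquad x \in \Z_k.$$

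For $w=1,3,\dotsc,k-1$, apply Lemma \ref{lem-handle} with $u_i=w_i$ and $v_i=(w+3)_i$, taking $\delta=-1$ if $k \ge 10$ and $\delta=1$ if $k=6$. The routes are read off from the following table, up to shifts of the subscripts. In its second row, $x$ is any odd element.
$$\begin{array}{l|l|l|l}
& \text{edge} & \text{its faces} & \text{other diagonal}\\ \hline
& w_1(w+3)_1 & D(w+1;-1,2),\ D(w+1+k;k+2,k-1) & \text{in } M_{w+1}\\
& x_1(x+1)_1 & D(x;0,1),\ D(x+k;k+1,k) & \text{in } M_x\\ \hline
k \ge 10 & (w+3)_0w_1 & D(w+3;3,-3),\ D(w+3;-3,4) & (w+6)_1(w+7)_1\\ \hline
k=6 & w_0(w+3)_1 & D(w;-2,3),\ [w_0,(w+6)_2,(w+3)_1] & (w-2)_1(w+6)_2\\
& (w-2)_1(w+6)_2 & D(w-2;4,8),\ D(w-2;8,5) & (w+2)_2(w+3)_2
\end{array}$$
So the handle at $w$ adds $M_{w+1}$ and $M_{w+6}$ if $k \ge 10$, and $M_{w+1}$ and $M_{w+2}$ if $k=6$. As $w$ varies, each triple is added once. None of the listed faces was destroyed by the earlier flips, and none is used twice, since two faces in the table from the same step differ in $w$ or in the parity of their first argument. Hence the lemma applies $s$ times in succession. At each stage, the last quadrilaterals of the unused routes show that the embedding is tight.
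\end{proof}

\begin{corollary}\label{cor-12}
Theorems \ref{thm-genus} and \ref{thm-crossing} hold for $n \equiv 12 \pmod{24}$.
\end{corollary}

\begin{proof}
By Proposition \ref{prop-reduce}, only $n=12$ remains. Since $\gamma(K_{12})=6$, the graph $K_{12}$ has a triangular embedding. For $O_{12}$ we follow \cite{JR, Sun-Matching}. At $x \in \Z_{12}$, use the rotation $x+(2,11,8,4,3,1,9,10,5,7)$, reversed if $x$ is odd. The faces are the translates of $\{0,2,11\}$, $\{0,8,11\}$, $\{0,5,10\}$ and $\{0,4,8\}$. For $x=0,\dotsc,5$, the edge $\{x,x+11\}$ has other diagonal $\{x+2,x+8\}$, so the embedding is tight.
\end{proof}

\subsection{$n \equiv 0 \pmod{24}$}\label{sec-0}

Now $k=2s$ with $s$ even. We first build a surface that covers the edges inside one layer, apart from a perfect matching, and the edges from that layer to the next. It has a set $B$ of \emph{base} vertices and a set $A$ of \emph{apexes}.

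\begin{lemma}\label{lem-piece}
Let $A$ and $B$ each consist of $s$ blocks, each block being a copy of $\Z_2^2$. Call base vertices $(\lambda,0)$ and $(\lambda,1)$ in the same block \emph{twins}. There is a set $\Pi$ of triangles, each with one apex and two base vertices, with the following properties. In each, the ends of the paths lie in the block with the same number as the vertex.
\begin{enumerate}
\item[(P1)] At the apex $(\mu,\tau)$, the corners form two paths $(\mu,\beta) \pth (\mu+1,\beta)$, $\beta \in \Z_2$, which partition $B$.
\item[(P2)] At the base vertex $(\lambda,\beta)$, the corners form two paths between apexes, $(\lambda+1,\tau) \pth (\lambda,\tau)$, $\tau \in \Z_2$. They partition all the other vertices except its twin.
\item[(P3)] The apexes $(0,\tau)$ and $(1,\tau)$ of any block lie opposite a common edge.
\end{enumerate}
\end{lemma}

\begin{proof}
Start with $A$ and $B$ as copies of $\Z_k \times \Z_2$. For an apex $w=(z,\tau)$ and $0 \le j<k$, put $z_j = z+(-1)^\tau p_j$. These are all the elements of $\Z_k$, from $z_0=z$ to $z_{k-1}=z+s$. For $1 \le j<k$, define a bit $e(w,j)$ to be $0$ if $j<s$, to be $\tau$ if $j=s$, and to be $1$ if $j>s$. Then change this bit whenever $\{z_{j-1},z_j\}$ is one of the \emph{special} pairs $\{0,1\},\{2,3\},\dotsc,\{s-2,s-1\}$. Let $\Pi$ consist of the triangles
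$$[\,w,\ (z_{j-1},\beta),\ (z_j,\beta+e(w,j))\,], \qquad w \in A,\quad 1 \le j<k,\quad \beta \in \Z_2.$$

The corners at $w$ form two paths that partition $B$, from $(z,\beta)$ to $(z+s,\beta+\theta)$, where $\theta=\sum_j e(w,j)$. Only the pairs with $j=1$ and $j=k-1$ can be special. These are $\{z,z+(-1)^\tau\}$ and its translate by $s$. As $s$ is even, exactly one of them is special if $z+\tau$ is even, and neither is special otherwise. Hence
$$\theta \equiv (s-1)+\tau+(z+\tau+1) \equiv z \pmod 2.$$

For $0<d<k$, an ordered pair $(x,x+d)$ equals $(z_{j-1},z_j)$ for exactly two choices of $(w,j)$. One has $j=d$ and $(-1)^\tau d_j>0$, and the other has $j=k-d$ and $(-1)^\tau d_j<0$. Their bits differ. So every ordered pair of base vertices with different first coordinates is traversed by exactly one triangle. The reversed pair is traversed by a triangle with the same $j$. If $j \ne s$, that triangle has the other value of $\tau$. If $j=s$, its apex is $(z+s,\tau)$.

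Fix a base vertex $v=(x,\beta)$, and say that an apex has \emph{level} $j$ if $z_j=x$. There are two apexes at each level, one for each $\tau$. By the last paragraph, the corners at $v$ lead from an apex of level $j$, through one base vertex, to an apex of level $j-1$, and $\tau$ changes unless $j=s$. From level $k-1$ to level $0$ it changes $k-2$ times, an even number. So the corners form two paths $(x+s,\tau) \pth (x,\tau)$, which visit every vertex except $(x,0)$ and $(x,1)$.

For $0 \le c<s$, let block $c$ consist of the vertices with first coordinate $c$ or $c+s$. Rename the apex $(c+\mu s,\tau)$ as $(\mu,\tau)$, and the base vertex $(c+\lambda s,\beta)$ as $(\lambda,\beta+\lambda c)$. The renaming cancels $\theta$, so (P1) and (P2) hold. The triangles with $j=s$ give (P3).
\end{proof}

\begin{theorem}\label{thm-0}
For even $s \ge 2$, $n=12s$ and $0 \le j \le s$, the graph $K(n,6j)$ has a tight embedding.
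\end{theorem}

\begin{proof}
Take three copies $\Pi_i$ of $\Pi$, $i \in \Z_3$, and call the base of $\Pi_i$ layer $i$. For each $c$, we identify block $c$ of the apexes of $\Pi_i$ with block $c$ of layer $i+1$, and add some triangles on the resulting twelve vertices. There are two ways to do this. By (P1) and (P2), the choice for one value of $c$ does not affect the corners at the vertices of any other. A subscript $i$ marks the base vertex of that name in layer $i$.

\medskip\noindent\emph{Omitting the six twin edges.} Identify the apex $(\mu,\tau)$ with the base vertex $(\tau,\mu)$. For all $x_0,x_1,x_2 \in \Z_2$, add the triangles
$$[(x_0,x_2)_0,\,(x_1,x_0)_1,\,(x_2,x_1)_2], \qquad [(x_0,x_2+1)_0,\,(x_2,x_1+1)_2,\,(x_1,x_0+1)_1].$$
These are symmetric in the three layers. At $(\lambda,\beta)_1$, they combine with (P1) and (P2) to give, for each $x \in \Z_2$,
$$(x,\lambda)_2 \to (\beta,x)_0 \pth (\beta+1,x)_0 \to (x+1,\lambda+1)_2 \pth (x+1,\lambda)_2.$$
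The two values of $x$ join up into one cycle, which visits every other vertex except the twin.

\medskip\noindent\emph{Including the six twin edges.} Identify the apex $(\mu,\tau)$ with the base vertex $\phi(\mu,\tau)=(\mu+\tau,\mu)$. For $u \in \Z_2^2$, write $u^A$ and $u^B$ for the apex and base vertex named $u$, and put $\bar u=u+(1,1)$. Since $\phi(1,1)=(0,1)$, the apexes $u^A$ and $\bar u^A$ become twins. Add to each $\Pi_i$ the four triangles $[u^B,u^A,\bar u^A]$. They join the two paths at each vertex of $\Pi_i$ into one:
$$\begin{array}{ll}
\text{at } u^B: & (u+(1,0))^A \pth u^A \to \bar u^A \pth (u+(0,1))^A,\\[2pt]
\text{at } u^A: & (u+(0,1))^B \pth \bar u^B \to \bar u^A \to u^B \pth (u+(1,0))^B.
\end{array}$$
Put $f(u)=\phi(u+(0,1))$ and $g(u)=\phi(u+(1,0))$. As $\phi^2+\phi+1=0$, both $f^3$ and $g^3$ are the identity. For each $u$, add the triangles
$$[u_0,f(u)_1,f^2(u)_2], \qquad [u_0,g^2(u)_2,g(u)_1].$$
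The corners at $u_i$ now form the single cycle
$$g(u)_{i+1} \pth f(u)_{i+1} \to f^{-1}(u)_{i-1} \pth g^{-1}(u)_{i-1} \to g(u)_{i+1},$$
which visits every other vertex.

\medskip
Use the first way for $j$ values of $c$ and the second way for the rest. This gives a triangular embedding of $K(n,6j)$. The ends of a missing edge are apexes $(0,\tau)$ and $(1,\tau)$, so by (P3) it is the other diagonal of a quadrilateral in some $\Pi_i$. Each triangle of $\Pi_i$ has only one apex, so these quadrilaterals share no faces.
\end{proof}

Proposition \ref{prop-reduce} now gives the last case.

\begin{corollary}\label{cor-0}
Theorems \ref{thm-genus} and \ref{thm-crossing} hold for $n \equiv 0 \pmod{24}$.
\end{corollary}

\section{Conclusion}

In each construction, the zigzag accounts for all but $O(n)$ faces and leaves at most four paths of corners at each vertex. What remains is a finite check that does not depend on $n$.

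The construction in Section \ref{sec-0} is the most direct, since it needs no flips or handles. Its two kinds of block identify the layers differently, which is why it does not yield the statement of Theorem \ref{thm-handles} when $24$ divides $n$. For that statement, \cite{Sun-Matching} remains the reference. Is there a version in which one kind of block arises from the other by attaching a handle? It would also be interesting to know whether Lemma \ref{lem-piece} holds for odd $s \ge 3$. If so, Section \ref{sec-0} alone would prove Theorems \ref{thm-genus} and \ref{thm-crossing} for all multiples of $12$ greater than $12$.

\end{document}
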